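\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ch}{\mathfrak{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problema}{Problem A}
\newtheorem*{problemb}{Problem B}
\newtheorem*{problemc}{Problem C}
\numberwithin{equation}{section}

\begin{document}

\title[Remez inequality with spectral gaps]
{Remez inequality with spectral gaps and the sharp Nazarov exponent for nonnegative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a trigonometric polynomial with nonnegative coefficients whose spectrum lies in $m$ intervals of total length $n$, and let $|P|\le1$ outside a set of measure $s<2\pi$. We prove that
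$$
\sup_{\T}|P|\le K\,\Ch_n\Big(\sec\frac s4\Big),\qquad \log K=O_s\Big(m\log\Big(2+\frac nm\Big)\Big),
$$
where $\Ch_n$ is the Chebyshev polynomial. The gaps between the intervals do not enter the estimate. We deduce that, for nonnegative functions, Nazarov's uncertainty principle holds with the exponent $\pi|S||\Sigma|+o(|\Sigma|)$, uniformly over all measurable $S\subset[0,1]$ and $\Sigma\subset\R$. The constant $\pi$ is best possible. It was known when one of the two sets is an interval. The case of arbitrary complex functions remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, let $\Ch_n$ be given by $\Ch_n(\cosh t)=\cosh nt$, and write $|B|$ and $B^c$ for the Lebesgue measure and the complement of a set $B$. The Fourier transform is
$$
\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx,
$$
and $\|f\|_B$, $\|f\|$ are the norms in $L^2(B)$ and $L^2(\R)$.

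Tikhonov and Yuditskii \cite[Theorem 1.2]{TY} found the best constant in the Remez inequality on the circle. If the spectrum of $P(x)=\sum a_\nu e^{i\nu x}$ lies in an interval of length $n$, and $|E|\ge2\pi-s$ with $0<s<2\pi$, then
\begin{equation}\label{remez}
\sup_{\T}|P|\le \Ch_n\Big(\sec\frac s4\Big)\sup_E|P|.
\end{equation}
Equality is attained when $E$ is an arc. Arcs are extremal in $L^2$ as well \cite{AS}, and in every $L^p$ \cite{GT}. In all these results the exceptional set is arbitrary, but the spectrum is an interval. The next natural question is what happens when both sets are arbitrary. On the line this is the problem of the best constant in the uncertainty principle.

\begin{problema}
Let $S,\Sigma\subset\R$ be sets of given finite measures. How large can the best constant be in the inequality
\begin{equation}\label{up}
\|f\|^2\le C(S,\Sigma)\Big(\|f\|_{S^c}^2+\|\widehat f\|_{\Sigma^c}^2\Big),\qquad f\in L^2(\R)\,?
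\end{equation}
\end{problema}

The constant is finite by the work of Amrein and Berthier \cite{AB}; see also Benedicks \cite{Be}. Nazarov \cite{Na} proved that
$$
C(S,\Sigma)\le Ce^{C|S||\Sigma|}
$$
with an absolute constant $C$.

For two intervals the answer is classical. Let $\Sigma$ be centered at the origin and put $c=|S||\Sigma|$. The first prolate spheroidal function, cut off to $S$, is nonnegative \cite{SP}. By a theorem of Fuchs \cite{Fu} it satisfies
\begin{equation}\label{fuchs}
\frac{\|\widehat f\|_{\Sigma^c}^2}{\|f\|^2}\sim 2\pi\sqrt{2c}\;e^{-\pi c}\qquad\mbox{as}\quad c\to\infty,
\end{equation}
and no function supported on $S$ gives a smaller ratio. Recently Abreu and Speckbacher \cite{AS} proved a conjecture of Donoho and Stark \cite{DS}: if one of the sets is an interval, then the worst choice for the other one is also an interval. For two general sets one can replace either set by its convex hull, which gives
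\begin{equation}\label{hull}
\log C(S,\Sigma)\le\pi D+O(1),\qquad
D=\min\big\{|S|\diam\Sigma,\ |\Sigma|\diam S\big\}.
\end{equation}
One expects that \eqref{hull} holds with $|S||\Sigma|$ in place of $D$. We prove this, up to an error $o(D)$, for nonnegative functions. As we have just seen, this class contains the extremal functions for pairs of intervals.

\begin{theorem}\label{thA}
For every $\ve>0$ there is a constant $C_\ve$ with the following property. Let $S,\Sigma\subset\R$ be measurable sets of finite positive measure, at least one of which is bounded. If $f\in L^2(\R)$ is nonnegative on $S$, then
\begin{equation}\label{mainA}
\|f\|^2\le C_\ve\,e^{\pi|S||\Sigma|+\ve D}\Big(\|f\|_{S^c}^2+\|\widehat f\|_{\Sigma^c}^2\Big).
\end{equation}
The number $\pi$ cannot be replaced by a smaller one.
\end{theorem}

For example, fix $0<\theta\le1$ and take the supremum of $\|f\|^2/\|\widehat f\|_{\Sigma^c}^2$ over all $\Sigma\subset\R$ of measure $\sigma$, all $S\subset[0,1]$ of measure $\theta$, and all $f\ge0$ supported on $S$. By \eqref{fuchs} and \eqref{mainA} this supremum equals $e^{(\pi\theta+o(1))\sigma}$ as $\sigma\to\infty$. So at the exponential scale a pair of intervals is extremal. To our knowledge, this is the first estimate with the sharp constant $\pi$ in which both sets are measured by their Lebesgue measure and neither is assumed to be an interval.

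Theorem \ref{thA} is not a complete solution of Problem A, for two reasons. It assumes positivity, and the error $\ve D$ is negligible only if one of the sets occupies a fixed proportion of its convex hull. We have not been able to remove either restriction.

The proof goes through the periodic counterpart of Problem A.

\begin{problemb}
Does \eqref{remez} survive when the spectrum has gaps and $n$ counts only the frequencies that are actually present?
\end{problemb}

For a polynomial with $N$ terms, Nazarov's form of Tur\'an's lemma \cite{Na} gives
\begin{equation}\label{TN}
\sum_\nu|a_\nu|\le\Big(\frac C{|E|}\Big)^{N-1}\sup_E|P|.
\end{equation}
Other results and proofs in this direction can be found in \cite{Fr,Ko}. The base of the exponent in \eqref{TN} is unspecified, whereas the base in \eqref{remez} is
$$
\lim_{n\to\infty}\Ch_n\Big(\sec\frac s4\Big)^{1/n}=\cot\frac{2\pi-s}8 .
$$

We call a function or a sequence \emph{coherent} on a set if its values on this set lie on one closed ray issuing from the origin. Put $K(n,1,s)=1$ and
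$$
K(n,m,s)=\Big(20+\frac{20n}{m-1}\Big)^{3(m-1)}\Big(\frac{2\pi}{2\pi-s}\Big)^{2(m-1)},\qquad m\ge2.
$$
This quantity increases with $n$ and with $m$. Our main result for polynomials is the following.

\begin{theorem}\label{thB}
Let $I_1,\dots,I_m$ be pairwise disjoint closed intervals with integer endpoints and total length $n$; single points are allowed. Let $P(x)=\sum a_\nu e^{i\nu x}$ have its spectrum in $I_1\cup\dots\cup I_m$, and let the sequence $(a_\nu)$ be coherent on each $I_j$. If $E\subset\T$ and $|E|\ge2\pi-s$ with $0<s<2\pi$, then
\begin{equation}\label{mainB}
\sum_\nu|a_\nu|\le K(n,m,s)\,\Ch_n\Big(\sec\frac s4\Big)\sup_E|P|.
\end{equation}
\end{theorem}

Such a polynomial has at most $n+m$ terms. If $s$ is fixed and $m=o(n)$, then $K=e^{o(n)}$. In this range Problem B has an affirmative answer at the exponential scale, however far apart the intervals are. The rate is attained, because the extremal polynomial in \eqref{remez} has nonnegative coefficients (Remark \ref{remsharp}).

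The passage from Theorem \ref{thB} to Theorem \ref{thA} is made through an intermediate question.

\begin{problemc}
Estimate $C(S,\Sigma)$ when $S$ is a union of $m$ intervals, in terms of $m$ and $|S||\Sigma|$ only.
\end{problemc}

The idea of the proof of Theorem \ref{thB} is to form the Wronskian of the $m$ pieces of $P$. Its spectrum lies in $I_1+\dots+I_m$, which is a single interval of length $n$, so \eqref{remez} applies to it. On most of $E$ the Wronskian is controlled by one of its minors. Coherence forces the Wronskian and the minor to attain their maxima at the same point, and there the minor can be cancelled. The combination of Wronskians with logarithmic derivatives goes back to Cartan \cite{Ca}; see also \cite{VP}. Removing the frequencies from the outside inwards, with a weak-type estimate at each step, is Nazarov's method \cite{Na}. What we add is the use of the Wronskian to close the spectral gaps, together with the observation on the maxima.

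Section 2 contains the proof of Theorem \ref{thB}. In Section 3 we treat Problem C by periodization. There we also obtain an estimate for arbitrary complex functions, in which $\diam\Sigma$ is replaced by $\frac12|\Sigma-\Sigma|$. In Section 4 we reduce measurable sets to finite unions of intervals and prove Theorem \ref{thA}.

\section{Wronskians and Problem B}

For a trigonometric polynomial $P$ we write $\|P\|_A=\sum|a_\nu|$. The Wronskian of $f_1,\dots,f_k$ is
$$
W(f_1,\dots,f_k)=\det\big(f_j^{(l-1)}\big)_{l,j=1}^k,
$$
and the Wronskian of the empty family is $1$. We use the classical identity \cite[Part VII, \S5]{PS}
\begin{multline}\label{jacobi}
W\big(W(f_1,\dots,f_{k-1},u),\,W(f_1,\dots,f_{k-1},v)\big)\\
=W(f_1,\dots,f_{k-1})\,W(f_1,\dots,f_{k-1},u,v).
\end{multline}

The first lemma is a standard consequence of Kolmogorov's argument for conjugate functions. We include the proof to keep track of the constant.

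\begin{lemma}\label{logder}
Let $U$ and $V$ be nonzero trigonometric polynomials whose spectra lie in a common interval of length $L$. Then
$$
\frac1{2\pi}\int_\T\Big|\frac{U'}U-\frac{V'}V\Big|^{1/2}dx\le6\sqrt L.
$$
\end{lemma}

\begin{proof}
After multiplying $U$ and $V$ by the same exponential, we may assume that they are algebraic polynomials in $\zeta=e^{ix}$ of degree at most $L$. It suffices to show that the mean of $|p'/p|^{1/2}$ over the unit circle is at most $3\sqrt L$ for each such polynomial $p$.

Let $\zeta_j$ be the zeros of $p$, and put
$$
F_1(w)=\sum_{|\zeta_j|\ge1}\frac1{1-w/\zeta_j},\qquad
F_2(w)=\sum_{|\zeta_j|<1}\frac1{1-\zeta_jw}.
$$
Both functions are analytic in the unit disk and have nonnegative real part there. The numbers $L_1=F_1(0)$ and $L_2=F_2(0)$ satisfy $L_1+L_2\le L$. For $|\zeta|=1$ we have
$$
\frac{\zeta p'(\zeta)}{p(\zeta)}=L_1-F_1(\zeta)+F_2(\overline\zeta).
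$$
Since $|F_j|^{1/2}\le\sqrt2\,\mathrm{Re}\,F_j^{1/2}$, the mean value theorem and Fatou's lemma show that the mean of $|F_j|^{1/2}$ over the circle is at most $\sqrt{2L_j}$. Hence the mean of $|p'/p|^{1/2}$ is at most
$$
(1+\sqrt2)\sqrt{L_1}+\sqrt{2L_2}\le3\sqrt L. \eqno\qed
$$
\renewcommand{\qedsymbol}{}
\end{proof}

The second lemma is the only place where coherence is used.

\begin{lemma}\label{peak}
Let $I_1,\dots,I_m$ be pairwise disjoint closed intervals. For each $j$ let $P_j\not\equiv0$ have its spectrum in $I_j$ and coherent coefficients. Put $W_k=W(P_1,\dots,P_k)$. Then the spectrum of $W_k$ lies in $I_1+\dots+I_k$,
\begin{equation}\label{peak1}
\sup_\T|W_k|=|W_k(0)|>0,\qquad 1\le k\le m,
\end{equation}
and
\begin{equation}\label{peak2}
|W_m(0)|\ge|W_{m-1}(0)|\,\|P_m\|_A\prod_{k=1}^{m-1}\dist(I_k,I_m).
\end{equation}
\end{lemma}

\begin{proof}
Write $P_j=\sum_{\nu\in I_j}a_\nu e^{i\nu x}$. Multilinearity and the Vandermonde formula give
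\begin{equation}\label{vdm}
W_k(x)=\sum_{\nu_1\in I_1,\dots,\nu_k\in I_k}a_{\nu_1}\cdots a_{\nu_k}\,e^{i(\nu_1+\dots+\nu_k)x}
\prod_{1\le l<j\le k}i(\nu_j-\nu_l).
\end{equation}
This proves the assertion on the spectrum. Since the intervals are disjoint, the sign of $\nu_j-\nu_l$ depends only on $j$ and $l$. So at $x=0$ all nonzero terms in \eqref{vdm} have the same argument, and
$$
|W_k(x)|\le|W_k(0)|=\sum|a_{\nu_1}\cdots a_{\nu_k}|\prod_{l<j}|\nu_j-\nu_l|.
$$
This is \eqref{peak1}. To obtain \eqref{peak2}, take $k=m$, use $|\nu_m-\nu_l|\ge\dist(I_l,I_m)$, and sum over $\nu_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $P_j$ be the part of $P$ with spectrum in $I_j$, and let $n_j=|I_j|$. The right-hand side of \eqref{mainB} increases with $n$ and $m$, so we may assume that no $P_j$ vanishes identically. If $m=1$, then $\|P\|_A=|P(0)|$ and \eqref{mainB} follows from \eqref{remez}. Let $r=m-1\ge1$, and assume that $|P|\le1$ on $E$. The proof has five steps.

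Step 1. We fix the order of the pieces. Number them so that $P_m$ has the largest norm $\|\cdot\|_A$ and the distances $d_k=\dist(I_k,I_m)$ satisfy $d_1\ge\dots\ge d_r\ge1$. Then
\begin{equation}\label{largest}
\|P\|_A\le m\|P_m\|_A\le2^r\|P_m\|_A.
\end{equation}
The $m-k$ intervals $I_k,\dots,I_r$ are at distance at most $d_k$ from $I_m$. Those on the same side of $I_m$ are at distinct positive integer distances from it. Hence
\begin{equation}\label{dk}
2d_k\ge m-k.
\end{equation}
Moreover, the convex hull $H_k$ of $I_k\cup\dots\cup I_m$ satisfies
\begin{equation}\label{Hk}
|H_k|\le2d_k+n_k+\dots+n_m.
\end{equation}

Step 2. We factor the Wronskian. Let $W_0=1$, let $W_k$ be as in Lemma \ref{peak}, and put
$$
R_k=W(P_1,\dots,P_k,P)=W(P_1,\dots,P_k,P_{k+1}+\dots+P_m),\qquad 0\le k\le r.
$$
Thus $R_0=P$ and $R_r=W_m$. By \eqref{jacobi},
$$
W_kR_{k-1}'-W_k'R_{k-1}=W_{k-1}R_k,\qquad 1\le k\le r.
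$$
None of the $W_k$ vanishes identically, so descending induction shows that the same is true for the $R_k$. Outside a finite set we therefore have
$$
\frac{R_k}{W_k}=\Phi_k\,\frac{R_{k-1}}{W_{k-1}},\qquad\mbox{where}\quad
\Phi_k=\frac{R_{k-1}'}{R_{k-1}}-\frac{W_k'}{W_k}.
$$
Multiplying these relations, we get
\begin{equation}\label{factor}
W_m=P\,W_{m-1}\,\Phi_1\cdots\Phi_r.
\end{equation}

Step 3. We show that the product $\Phi_1\cdots\Phi_r$ is rarely large. By the expansion \eqref{vdm}, the spectra of $R_{k-1}$ and $W_k$ lie in the interval $I_1+\dots+I_{k-1}+H_k$. By \eqref{Hk}, its length is at most $L_k=n+2d_k$. Put
$$
\Gamma=\prod_{k=1}^r\frac{|\Phi_k|}{L_k}.
$$
The inequality between the geometric and arithmetic means and Lemma \ref{logder} give
$$
\int_\T\Gamma^{1/(2r)}dx\le\frac1r\sum_{k=1}^r\int_\T\Big(\frac{|\Phi_k|}{L_k}\Big)^{1/2}dx\le12\pi.
$$
Let
$$
\gamma=2\pi-s,\qquad \eta=\frac{\gamma r}{2(n+r)}\le\frac\gamma2.
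$$
Then $\Gamma\le(12\pi/\eta)^{2r}$ outside a set of measure at most $\eta$.

Step 4. We apply the Remez inequality to $W_m$. By \eqref{factor}, \eqref{peak1} and Step 3,
$$
|W_m|\le|W_{m-1}(0)|\Big(\frac{12\pi}\eta\Big)^{2r}L_1\cdots L_r
$$
on a set of measure at least $2\pi-(s+\eta)$. The spectrum of $W_m$ lies in $I_1+\dots+I_m$, an interval of length $n$. Hence \eqref{remez} yields
$$
|W_m(0)|\le|W_{m-1}(0)|\Big(\frac{12\pi}\eta\Big)^{2r}L_1\cdots L_r\;\Ch_n\Big(\sec\frac{s+\eta}4\Big).
$$
We compare this with \eqref{peak2} and cancel $|W_{m-1}(0)|$ to obtain
\begin{equation}\label{almost}
\|P_m\|_A\le\Big(\frac{12\pi}\eta\Big)^{2r}\,\Ch_n\Big(\sec\frac{s+\eta}4\Big)\prod_{k=1}^r\Big(2+\frac n{d_k}\Big).
\end{equation}

Step 5. It remains to collect the constants. By \eqref{dk},
$$
\prod_{k=1}^r\Big(2+\frac n{d_k}\Big)\le\prod_{j=1}^r\Big(2+\frac{2n}j\Big)=2^r\binom{n+r}r\le\Big(2e\Big(1+\frac nr\Big)\Big)^r.
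$$
Next,
\begin{equation}\label{gdef}
\Ch_n(\sec y)=\cosh ng(y),\qquad g(y)=\int_0^y\sec t\,dt,\qquad 0\le y<\frac\pi2.
\end{equation}
Since $\cos\frac{s+\eta}4=\sin\frac{\gamma-\eta}4\ge\sin\frac\gamma8\ge\frac\gamma{4\pi}$, we have
$$
n\Big(g\Big(\frac{s+\eta}4\Big)-g\Big(\frac s4\Big)\Big)\le\frac{\pi n\eta}\gamma\le\frac{\pi r}2.
$$
Consequently $\Ch_n(\sec\frac{s+\eta}4)\le e^{\pi r/2}\,\Ch_n(\sec\frac s4)$. Substituting these bounds into \eqref{almost} and using \eqref{largest}, we find that
$$
\|P\|_A\le\Big(576\,e^{1+\pi/2}\Big(1+\frac nr\Big)^3\Big(\frac{2\pi}\gamma\Big)^2\Big)^r\,\Ch_n\Big(\sec\frac s4\Big).
$$
As $576\,e^{1+\pi/2}<20^3$, this proves \eqref{mainB}.
\end{proof}

\begin{remark}\label{remsharp}
\rm The extremal polynomial in \eqref{remez} is
$$
Q_n(x)=e^{inx/2}\,\Ch_n\Big(\sec\frac s4\,\cos\frac x2\Big).
$$
Its coefficients, known in antenna theory as the Dolph--Chebyshev weights, are nonnegative. Indeed, the matrix
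$$
M(x)=\begin{pmatrix}e^{ix/2}\sec\frac s4&\tan\frac s4\\[2pt] \tan\frac s4&e^{-ix/2}\sec\frac s4\end{pmatrix}
$$
has determinant $1$, so $Q_n=\frac12e^{inx/2}\operatorname{tr}M^n$. Thus \eqref{mainB} is exact for $m=1$. For general $m$, cut the spectrum of $Q_{n+m-1}$ into $m$ consecutive intervals. This shows that the best constant in \eqref{mainB} is at least $\Ch_{n+m-1}(\sec\frac s4)$. Therefore, for fixed $s$ and $m=o(n)$, the $n$-th root of the best constant tends to $\cot\frac{2\pi-s}8$.
\end{remark}

\section{Periodization and Problem C}

We pass to the line by the periodization argument used in \cite{Be,Na}. The step of the lattice has to be chosen with some care. If it is too large, the convexity of $g$ in \eqref{gdef} spoils the constant $\pi$. If it is too small, the factor $K$ becomes too large.

\begin{theorem}\label{thC}
Let $J$ be the union of $m$ pairwise disjoint intervals of total length $\ell$, $0<\ell<\infty$, and let $f\in L^2(\R)$ vanish outside $J$.

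{\rm(i)} If $f$ is coherent on each of the $m$ intervals and $0<|\Sigma|=\sigma<\infty$, then
\begin{equation}\label{Ci}
\|f\|^2\le\Big(20+\frac{20\ell\sigma}m\Big)^{11m}e^{\pi\ell\sigma}\,\|\widehat f\|_{\Sigma^c}^2.
\end{equation}

{\rm(ii)} If $f$ is arbitrary, $\Sigma$ is open, and $0<|\Sigma-\Sigma|=\sigma<\infty$, then
\begin{equation}\label{Cii}
\|f\|^2\le\Big(20+\frac{20\ell\sigma}m\Big)^{6m}e^{\pi\ell\sigma/2}\,\|\widehat f\|_{\Sigma^c}^2.
\end{equation}
\end{theorem}

\begin{proof}
Step 1. We choose the parameters, which are the same in both parts. Put
$$
c=\ell\sigma,\qquad\rho=1+\frac cm,\qquad\delta=\frac1{4\sqrt\rho},\qquad h=\frac\delta\sigma,
$$
$$
n=\Big\lfloor\frac c\delta\Big\rfloor,\qquad s=2\pi\delta(1+\delta^2),\qquad
B=K(n,m,s)\,\Ch_n\Big(\sec\frac s4\Big).
$$
We claim that
\begin{equation}\label{Bbound}
\delta^{-3}B^2\le(20\rho)^{11m}e^{\pi c}.
\end{equation}
Since $\delta\le1/4$, the number $y=s/4$ satisfies $y<1/2$ and $y^2\le2.8\,\delta^2$. Hence
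$$
g(y)\le y\sec y\le y(1+y^2)\le\frac\pi2\delta(1+4\delta^2),
$$
and
$$
2ng(y)\le\pi c+\frac{\pi c}{4\rho}\le\pi c+\frac{\pi m}4.
$$
Further, $1+n/m\le4\rho^{3/2}$ and $(2\pi/(2\pi-s))^2\le2$, so that
$$
K(n,m,s)\le\big(2\cdot80^3\rho^{9/2}\big)^m.
$$
Finally, $\delta^{-3}=64\rho^{3/2}$. Now \eqref{Bbound} follows from $256\cdot80^6e^{\pi/4}<20^{11}$.

For every $t\in[0,h)$, the set $\{\nu\in\Z:t+\nu h\in J\}$ consists of at most $m$ disjoint intervals of integers, one for each interval of $J$ that meets $t+h\Z$. Their total length is at most $\ell/h=c/\delta$, and hence at most $n$.

For $u\in L^1(\R)$ put
$$
Zu(t,\xi)=\sum_{\nu\in\Z}u(t+\nu h)e^{-2\pi i(t+\nu h)\xi}.
$$
For each $\xi$ this is an $h$-periodic function of $t$ with Fourier coefficients $h^{-1}\widehat u(\xi+j/h)$, $j\in\Z$.

Step 2. We prove (i). Let $X$ be the set of $\xi\in[0,1/h)$ such that $\xi+h^{-1}\Z$ does not meet $\Sigma$. Then $|X|\ge1/h-\sigma$, so the set $E=-2\pi hX\subset\T$ has measure at least $2\pi(1-\delta)$. Consider
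$$
P_t(x)=\sum_\nu f(t+\nu h)e^{i\nu x},\qquad
\tau_t^2=\frac1{2\pi}\int_E|P_t|^2dx.
$$
We have $|P_t(-2\pi h\xi)|=|Zf(t,\xi)|$. By Parseval's identity,
\begin{equation}\label{zak}
\int_0^h\tau_t^2\,dt=h\int_X\int_0^h|Zf(t,\xi)|^2\,dt\,d\xi
=\int_X\sum_j\Big|\widehat f\Big(\xi+\frac jh\Big)\Big|^2d\xi\le\|\widehat f\|_{\Sigma^c}^2.
\end{equation}
By Chebyshev's inequality, $|P_t|^2\le\delta^{-3}\tau_t^2$ on $E$ outside a set of measure at most $2\pi\delta^3$. So this bound holds on a set of measure at least $2\pi-s$, and Theorem \ref{thB} gives
$$
\sum_\nu|f(t+\nu h)|^2\le\|P_t\|_A^2\le\delta^{-3}B^2\tau_t^2.
$$
Integration over $t\in[0,h)$, together with \eqref{zak} and \eqref{Bbound}, yields \eqref{Ci}.

Step 3. We prove (ii). Define $F$ by $\widehat F=\widehat f\,\mathbf 1_\Sigma$, and put $\tau=\|f-F\|=\|\widehat f\|_{\Sigma^c}$. The function $u=|F|^2$ is integrable and nonnegative, $\widehat u$ vanishes outside $\Sigma-\Sigma$, and $\int_{J^c}u\le\tau^2$.

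Define $X$ and $E$ as in Step 2, with $\Sigma-\Sigma$ in place of $\Sigma$. For $\xi\in X$ all Fourier coefficients of $Zu(\cdot,\xi)$ vanish. By Fubini's theorem, for almost every $t$ we have
$$
\Big|\sum_{t+\nu h\in J}u(t+\nu h)e^{i\nu x}\Big|\le\sum_{t+\nu h\notin J}u(t+\nu h)\qquad\mbox{for almost all }x\in E.
$$
The polynomial on the left has nonnegative coefficients. We apply Theorem \ref{thB} to it and integrate over $t$, which gives $\int_Ju\le B\tau^2$. Therefore
$$
\|f\|^2\le(\|F\|_J+\tau)^2\le4B\tau^2.
$$
Since $\delta^{-3}\ge64$, inequality \eqref{Cii} follows from \eqref{Bbound}.
\end{proof}

\begin{remark}
\rm Part (ii) needs no assumption on the phase of $f$. Since $\frac12|\Sigma-\Sigma|\le\diam\Sigma$, its main term is never larger than the term $\pi|J|\diam\Sigma$ obtained from \cite{AS} by passing to the convex hull of $\Sigma$. It can be much smaller, for instance when $\Sigma$ consists of a few intervals that are far apart. It agrees with the expected term $\pi|J||\Sigma|$ when $\Sigma$ is an interval.
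\end{remark}

\section{Proof of Theorem \ref{thA}}

We use Nazarov's inequality on an interval \cite[Theorem I]{Na}. There is an absolute constant $A\ge1$ such that
\begin{equation}\label{TNline}
\sup_I|q|\le\Big(\frac{A|I|}{|E|}\Big)^{N-1}\sup_E|q|
\end{equation}
for every interval $I$, every $E\subset I$ of positive measure, and every sum $q$ of at most $N$ exponentials with real frequencies. By letting the frequencies coalesce, one extends \eqref{TNline} to
\begin{equation}\label{qform}
q(x)=\sum_{j=1}^kp_j(x)e^{2\pi i\omega_jx},\qquad \deg p_j<d,\quad\omega_j\in\R,\quad N=kd.
\end{equation}

The next lemma replaces a measurable set by a few intervals. The combination of Taylor's formula with \eqref{TNline} in its proof is borrowed from Kovrijkine \cite{Ko}.

\begin{lemma}\label{cover}
Given $k\in\N$, $0<\gamma<1$ and $\ve>0$, there are $\beta>0$ and $C>0$ with the following property. Let $\lambda\ge1$, $\Omega>0$, and $b=\beta\lambda/\Omega$. Let $F\in L^2(\R)$, and let $\widehat F$ be supported on at most $k$ disjoint intervals of length $\Omega$. Then for every set $G$ of finite measure there is a finite union $V$ of disjoint intervals of length $b$ such that
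$$
|V|\le\frac{|G|}{1-\gamma}\qquad\mbox{and}\qquad
\|F\|_{V^c}\le Ce^{\ve\lambda}\Big(\|F\|_{G^c}+e^{-2\lambda}\|F\|\Big).
$$
\end{lemma}

\begin{proof}
Put
$$
M=\Big(\frac{2A}\gamma\Big)^k,\qquad\theta=\frac\ve{\log M},\qquad
\beta=\frac\theta{e\pi}\,e^{-2/\theta},\qquad d=\lceil\theta\lambda\rceil.
$$
Then $M^d\le Me^{\ve\lambda}$ and
\begin{equation}\label{taylor}
\frac{(\pi b\Omega)^d}{d!}\le\Big(\frac{e\pi\beta\lambda}d\Big)^d\le e^{-2d/\theta}\le e^{-2\lambda}.
\end{equation}
Partition $\R$ into intervals of length $b$. Let $V$ be the union of those intervals $I$ of the partition for which $|I\cap G|>(1-\gamma)b$. The bound for $|V|$ is immediate.

Write $F=\sum_je^{2\pi i\omega_jx}F_j$, with at most $k$ terms, where $\widehat{F_j}$ is supported on $[-\Omega/2,\Omega/2]$ and $\sum\|F_j\|^2=\|F\|^2$. On each interval $I$ of the partition, replace $F_j$ by its Taylor polynomial $p_{j,I}$ of degree less than $d$ at the left endpoint. The integral form of the remainder and Young's inequality give
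$$
\|F_j-p_{j,I}\|_I\le\frac{b^d}{d!}\,\|F_j^{(d)}\|_I,
$$
and $\|F_j^{(d)}\|\le(\pi\Omega)^d\|F_j\|$ by Plancherel's theorem. We obtain a function $q$ that has the form \eqref{qform} on each $I$. By \eqref{taylor} it satisfies
\begin{equation}\label{approx}
\|F-q\|\le\sqrt k\,e^{-2\lambda}\|F\|.
\end{equation}

Let $I$ be an interval of the partition that is not in $V$, so that $|I\setminus G|\ge\gamma b$. By Chebyshev's inequality,
$$
|q|^2\le\frac2{\gamma b}\,\|q\|_{I\setminus G}^2
$$
on a subset of $I\setminus G$ of measure at least $\gamma b/2$. Hence \eqref{TNline} gives
$$
\|q\|_I\le\Big(\frac{2A}\gamma\Big)^{kd-1}\sqrt{\frac2\gamma}\;\|q\|_{I\setminus G}\le M^d\|q\|_{I\setminus G}.
$$
Summing the squares over these intervals, we get
$$
\|F\|_{V^c}\le\|F-q\|+M^d\big(\|F\|_{G^c}+\|F-q\|\big).
$$
Together with \eqref{approx}, this proves the lemma with $C=2M\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
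The optimality of $\pi$ follows from \eqref{fuchs}, because $D=|S||\Sigma|$ for a pair of intervals.

Let us prove \eqref{mainA}. By the triangle inequality it suffices to treat the function $f\mathbf 1_S$. So we assume that $f\ge0$, that $f=0$ outside $S$, and that $\|f\|=1$. Let $0<\ve<1/20$. In what follows $C$ denotes constants that depend only on $\ve$. After a dilation, we are in one of two cases:
\begin{itemize}
\item[(a)] $S$ lies in an interval of length $1$, and $\lambda:=D=|\Sigma|$;
\item[(b)] $\Sigma$ lies in an interval of length $1$, and $\lambda:=D=|S|$.
\end{itemize}
In both cases $|S||\Sigma|\le\lambda$. We may assume that $\lambda$ exceeds a large constant $\lambda_0(\ve)\ge1$. Otherwise we enlarge $\Sigma$ in case (a), or $S$ in case (b), to have measure $2\lambda_0$; this affects only $C_\ve$. Put
$$
\tau=\|\widehat f\|_{\Sigma^c}+e^{-2\lambda}.
$$

Step 1. We find a union $U$ of at most $C$ disjoint intervals of a common length $\Omega$ such that
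\begin{equation}\label{stepU}
|S|\Omega\le C\lambda\qquad\mbox{and}\qquad\|\widehat f\|_{U^c}\le Ce^{\ve\lambda}\tau.
\end{equation}
In case (b), take for $U$ an interval of length $\Omega=1$ containing $\Sigma$. In case (a), the Fourier transform of $\widehat f$ is supported on one interval of length $1$. So Lemma \ref{cover} applies to $\widehat f$ with $k=1$, $\gamma=1/2$ and $G=\Sigma$. It produces at most $2/\beta$ intervals of length $\Omega=\beta\lambda$, where $\beta$ depends only on $\ve$, and \eqref{stepU} holds.

Step 2. We replace $S$ by a bounded number of intervals. Define $F$ by $\widehat F=\widehat f\,\mathbf 1_U$. Then $\|F\|\le1$ and
$$
\|F\|_{S^c}\le\|F-f\|\le Ce^{\ve\lambda}\tau.
$$
Apply Lemma \ref{cover} to $F$ with $\gamma=\ve$ and $G=S$. We get a union $V$ of $m$ disjoint intervals of length $\beta'\lambda/\Omega$, where $\beta'$ depends only on $\ve$. It satisfies
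\begin{equation}\label{stepV}
|V|\le(1+2\ve)|S|,\qquad m=\frac{|V|\Omega}{\beta'\lambda}\le C,\qquad
\|f\|_{V^c}\le Ce^{2\ve\lambda}\tau.
\end{equation}

Step 3. We apply Theorem \ref{thC} to $f_0=f\mathbf 1_V$. This function is nonnegative, and by \eqref{stepV}
$$
\|\widehat{f_0}\|_{\Sigma^c}\le\|\widehat f\|_{\Sigma^c}+\|f\|_{V^c}\le Ce^{2\ve\lambda}\tau.
$$
Moreover, $|V||\Sigma|\le|S||\Sigma|+2\ve\lambda\le2\lambda$. If $V$ is nonempty, then $m\le C$ implies
\begin{equation}\label{poly}
\Big(20+\frac{40\lambda}m\Big)^{11m/2}\le Ce^{\ve\lambda}.
\end{equation}
So \eqref{Ci} yields
$$
\|f_0\|\le C\exp\Big(\frac\pi2|S||\Sigma|+(3+\pi)\ve\lambda\Big)\tau,
$$
and this bound is trivial if $V$ is empty. Hence
$$
1\le\|f_0\|+\|f\|_{V^c}\le C\exp\Big(\frac\pi2|S||\Sigma|+7\ve\lambda\Big)\Big(\|\widehat f\|_{\Sigma^c}+e^{-2\lambda}\Big).
$$
Since $|S||\Sigma|\le\lambda$ and $\frac\pi2+7\ve<2$, the term $e^{-2\lambda}$ contributes at most $1/2$ to the right-hand side if $\lambda_0$ is large enough. Absorbing this term and squaring, we obtain \eqref{mainA} with $14\ve$ in place of $\ve$.
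\end{proof}

\begin{remark}
\rm Positivity was used only in Step 3, and \eqref{poly} remains valid for $m\le C+\kappa\lambda$ if $\kappa=\kappa(\ve)>0$ is small. Therefore \eqref{mainA} also holds whenever the line can be divided into at most $\kappa D$ intervals on each of which $f\mathbf 1_S$ is coherent. In particular, it holds for real functions with $o(D)$ changes of sign on $S$.

For a general complex function, Steps 1 and 2 still reduce Problem A, up to the factor $e^{\ve D}$, to a set $S$ consisting of boundedly many intervals. The one missing ingredient is a substitute for Lemma \ref{peak}. Without coherence, the minor $W_{m-1}$ may be exponentially small near the point where $P$ is largest, and we do not know how to control this loss.
\end{remark}

\end{document}
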